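\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\bL}{\mathbf L}
\newcommand{\bU}{\mathbf U}
\newcommand{\bF}{\mathbf F}
\newcommand{\bC}{\mathbf C}
\newcommand{\bM}{\mathbf M}
\newcommand{\HH}{\mathrm H}
\newcommand{\tH}{\widetilde{\mathrm H}}
\newcommand{\tK}{\widetilde K}
\newcommand{\OG}{\mathrm{OG}_6}
\newcommand{\OO}{\mathrm O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\sF}{\mathscr F}
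\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Def}{Def}
\newcommand{\MB}{\Mon^2_{\Bir}}

\title[Induced and non-induced birational transformations]{Induced and non-induced birational transformations of O'Grady's sixfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the groups of birational transformations of a projective manifold of $\OG$ type, finite or not, that come from derived equivalences and anti-equivalences of an abelian surface, and those that come from its automorphisms. We then drop all hypotheses and determine, for every manifold $X$ of $\OG$ type, the group $\Bir(X)$ itself and not only its action on $\HH^2(X,\Z)$. It is an extension by $(\Z/2\Z)^8$ governed by a $15$-dimensional representation of $\Sp_6(\FF_2)$. The extension splits over induced groups and over groups of prime order, but not over all finite groups.
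\end{abstract}

\maketitle

\section{Introduction}

A moduli space of sheaves inherits symmetries from the underlying surface, and one would like to recognize them in cohomology. Mongardi--Wandel \cite{MW15} developed criteria of this kind for irreducible holomorphic symplectic manifolds. The case of O'Grady's sixfolds \cite{OG} is due to Grossi \cite{Gr}, and that of O'Grady's tenfolds to Felisetti--Giovenzana--Grossi \cite{FGG}.

Let $X$ be a manifold of $\OG$ type. We call \emph{short root} a class $\sigma\in\HH^2(X,\Z)$ of square $-2$ and divisibility $2$. For a short root $\sigma\in\NS(X)$, let $\Lambda_\sigma\cong\bU^{\oplus4}$ be the even unimodular overlattice of $\sigma^\perp\oplus\Z w$, where $w$ has square $2$ and type $(1,1)$. Isometries fixing $\sigma$ act on $\Lambda_\sigma$ fixing $w$. Following \cite{Gr}, a group $G\subset\Bir(X)$ is \emph{numerically induced} if:
\begin{itemize}
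\item[(i)] it fixes a short root $\sigma\in\NS(X)$;
\item[(ii)] it fixes pointwise a copy of $\bU$ in the $(1,1)$-part of $\Lambda_\sigma$;
\item[(iii)] its elements have determinant $1$ on $\HH^2(X,\Z)$.
\end{itemize}
By \cite[Theorem 1.2]{Gr}, a finite numerically induced group on a projective $X$ comes from automorphisms of an abelian surface, up to the kernel $N$ of $\Bir(X)\to\OO(\HH^2(X,\Z))$. This kernel is isomorphic to $(\Z/2\Z)^8$ \cite{MW17}. The Torelli theorem of Mongardi--Rapagnetta \cite{MR} and the classifications in \cite{GOV,GM} also describe birational transformations modulo $N$.

Our aim is to remove the finiteness assumption, the ambiguity $N$, and then the conditions (i)--(iii) themselves.

\subsection{Contents of the paper}
Section \ref{sec:prel} collects the results that we quote. In Section \ref{sec:ind} we call a group \emph{derived induced} from an abelian surface $A$ if, on a birational model of $X$ which is a moduli space of sheaves on $A$, its elements are given by autoequivalences or anti-autoequivalences of $D^b(A)$. It is \emph{induced} if automorphisms of $A$ and twists by $\mathrm{Pic}^0(A)$ suffice. Both notions ask for an equality of maps, not for an equality modulo $N$ (Definition \ref{def:ind}). We write $\T(-)$ for the transcendental lattice.

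\begin{theorem}\label{thm:A}
Let $X$ be a projective manifold of $\OG$ type and let $G\subset\Bir(X)$ be any subgroup.
\begin{enumerate}
\item The group $G$ is derived induced from an abelian surface $A$ if and only if $G$ fixes a short root in $\NS(X)$ and $\T(X)$ is Hodge isometric to $\T(A)$.
\item In this case the elements of determinant $1$ come from autoequivalences, and those of determinant $-1$ from anti-autoequivalences.
\item The group $G$ is induced if and only if it is numerically induced.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:proofA}. For finite $G$ and modulo $N$, part (3) is the result of \cite{Gr}. By part (1), condition (i) is the only obstruction on a moduli space. For instance, the involutions marked $\clubsuit$ in \cite[Table 1]{Gr}, which fail only condition (iii), come from anti-autoequivalences. For Kummer type, the lifting of birational maps to (anti-)equivalences appears in work of Chen--Li--Zhang \cite{CLZ}. They also allow twisted surfaces, which we do not consider. Our wall-crossing argument follows the method of Yoshioka \cite{Yo16}, Bayer--Macr\`i \cite{BM} and Meachan--Zhang \cite{MZ}.

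In Section \ref{sec:all} we treat arbitrary $X$, projective or not, and $\Bir(X)$ denotes the group of bimeromorphic transformations. Let $\bL=\bU^{\oplus3}\oplus\Z\sigma\oplus\Z\delta$, with $\sigma^2=\delta^2=-2$, be the $\OG$ lattice. The quotient $\bF=\bL/2\bL^\vee$ is a symplectic space of dimension $6$ over $\FF_2$. Let $\cJ$ be the set of its $135$ Lagrangian subspaces. An \emph{even form} is a quadratic form $q$ on $\bF$ of Arf invariant $0$ whose polar form is the symplectic form. Define $1_q\colon\cJ\to\FF_2$ by $1_q(J)=1$ if and only if $q|_J=0$. By Lemma \ref{lem:code}, these functions span a space $\bC$ of dimension $15$, and there is an equivariant linear map
\[
\mu\colon\bC\to\mathrm{Hom}(\bL,\FF_2),\qquad \mu(1_q)(x)=q(\bar x)+x^2/2,
\]
with kernel of dimension $8$. Put $\lambda(x)=(x,\sigma)/2 \bmod 2$ and
\[
\cG=\{(c,g)\in\bC\rtimes\OO^+(\bL)\ :\ \mu(c)=\lambda+g\lambda\}.
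\]
Let $\MB(X)$ be the image of $\Bir(X)$ in $\OO(\HH^2(X,\Z))$. It is known explicitly in terms of the Hodge structure (Theorem \ref{thm:torelli}).

\begin{theorem}\label{thm:B}
Let $X$ be any manifold of $\OG$ type, with a marking $\HH^2(X,\Z)\cong\bL$. The monodromy group of $X$ on $\HH^*(X,\Q)$ is isomorphic to $\cG$, and
\[
\Bir(X)\cong\{(c,g)\in\cG\ :\ g\in\MB(X)\}.
\]
In both isomorphisms $g$ is the action on $\HH^2(X,\Z)$. The subgroup $\Aut(X)$ consists of the pairs for which $g$ preserves the K\"ahler cone.
\end{theorem}

The proof is completed in Section \ref{sec:proofB}. It rests on \cite{MR} and on Nagai's description \cite{Na} of the divisor of non-locally free sheaves. Markman \cite{Ma23} studied the analogous monodromy group for generalized Kummer varieties by means of spin representations. The torus covering the singular locus of the moduli space was related to the Kuga--Satake construction by Floccari--Fu \cite{FF}, and the multiplicity $135$ occurs in the decomposition of $\HH^*(X,\Q)$ found in \cite{GKLR}.

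Section \ref{sec:app} contains applications. We say that a subgroup of $\MB(X)$ \emph{lifts} if it is the isomorphic image of a subgroup of $\Bir(X)$.

\begin{theorem}\label{thm:C}
Let $X$ be a manifold of $\OG$ type.
\begin{enumerate}
\item A subgroup of $\MB(X)$ lifts if it fixes a short root, or if it has prime order.
\item There is a desingularized moduli space of sheaves $X$ and a subgroup $\Z/2\Z\times\mathfrak S_5$ of $\MB(X)$ that does not lift. In particular, the extension $1\to N\to\Bir(X)\to\MB(X)\to1$ does not split for this $X$.
\end{enumerate}
\end{theorem}

By (1), each of the $45$ classes of nonsymplectic groups of isometries of prime order in \cite{GM} is realized by an automorphism of the same order.

\section{Preliminaries}\label{sec:prel}

\subsection{Lattices and the Torelli theorem}
We denote by $e_i,f_i$ the standard basis of the $i$-th copy of $\bU$ in $\bL$, and by $r_x$ the reflection in a vector $x$. The group $\OO^+$ consists of the isometries preserving the orientation of the maximal positive subspaces. For a lattice with a Hodge structure, the superscript $1,1$ denotes the integral $(1,1)$-part.

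A \emph{root} is a class of divisibility $2$ and square $-2$ or $-4$. If $\sigma'$ is any short root, then $\bL=\sigma'^\perp\oplus\Z\sigma'$ and $\sigma'^\perp\cong\bU^{\oplus3}\oplus[-2]$.

The hyperplanes orthogonal to the roots in $\NS(X)$ cut the positive cone of $X$ into \emph{exceptional chambers}. The group $W_X$ generated by the corresponding reflections permutes these chambers simply transitively. Let $\cE_X$ be the chamber containing the K\"ahler cone.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{MR}, \cite[Theorem 1.3 and \S5]{Ma11}}]\label{thm:torelli}
Let $X$ and $X'$ be of $\OG$ type. The monodromy group on $\HH^2(X,\Z)$ is $\OO^+(\HH^2(X,\Z))$. The classes in $\cE_X$ pair positively with all prime divisors. A Hodge isometry $\HH^2(X,\Z)\to\HH^2(X',\Z)$ comes from a bimeromorphic map if and only if it sends $\cE_X$ to $\cE_{X'}$. Such a map is an isomorphism if and only if it identifies the K\"ahler cones.
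\end{theorem}

In particular $N\subset\Aut(X)$. In a smooth family the groups $N$ form a local system acting on the family \cite[Theorem 2.1]{HT}.

\subsection{O'Grady's sixfolds}\label{sec:moduli}
Let $A$ be an abelian surface, $\hat A$ its dual and $\tH=\tH(A,\Z)$ its Mukai lattice. Let $w=(r,\xi,s)$ be a positive Mukai vector with $w^2=2$, let $v=2w$, and let $\theta$ be a $v$-generic polarization, so that $(A,v,\theta)$ is an OLS-triple \cite{PR13}. We write $M$ for the $10$-dimensional moduli space of semistable sheaves of class $v$, and $K$ for a fibre of the Albanese map $M\to A\times\hat A$. Their stable loci are $M^s$ and $K^s$.

The blow-up $\tK=\tK_v(A,\theta)$ of $K$ along $K\setminus K^s$ is of $\OG$ type. Its exceptional divisor $E$ is irreducible, of class $2\sigma$ for a short root $\sigma$, and there is a Hodge isometry
\[
\nu\colon w^\perp\xrightarrow{\ \sim\ }\HH^2(K,\Z)=\sigma^\perp\subset\HH^2(\tK,\Z),
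\]
see \cite{PR13,PR14}. We identify $w^\perp$ with $\sigma^\perp$. On $K^s$, the class $\nu(x)$ is given by Mukai's formula: one pairs $x$ with the component in $\HH^2(K^s,\Q)\otimes\tH$ of the normalized Chern character of a quasi-universal family. For algebraic $x$ it is the class of a determinant line bundle, so the same formula computes its pullback under any family of semistable sheaves.

The group $A\times\hat A$ acts on $M$ by translation and tensor product, and it permutes the Albanese fibres transitively. It acts freely on the stable sheaves of class $w$ \cite{Yo01}. Its $2$-torsion subgroup acts on $\tK$ as the group $N$ \cite{MW17}.

\subsection{Derived categories of abelian surfaces}\label{sec:derived}
An anti-autoequivalence of $D^b(A)$ is the composition of an autoequivalence with the derived dual. We put $\epsilon(\Phi)=1$ for an autoequivalence and $\epsilon(\Phi)=-1$ for an anti-autoequivalence, and we write $\Phi^H$ for the action on $\tH$. We use the following facts.

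\begin{itemize}
\item[(D1)] The isometries induced by autoequivalences are exactly the Hodge isometries of determinant $1$ in $\OO^+(\tH)$ \cite{Mu,GLO,Or}; see also \cite[\S3]{CLZ}. The derived dual has determinant $1$ and reverses the orientation. Hence anti-autoequivalences give exactly the remaining Hodge isometries of determinant $1$.

\item[(D2)] Every positive definite plane $P\subset\tH^{1,1}\otimes\R$ determines a stability condition in the distinguished component, unique up to $\widetilde{\mathrm{GL}}{}^+_2(\R)$, whose central charge has kernel $P^\perp$. An (anti-)autoequivalence $\Phi$ sends $P$-stable objects to $\Phi^H(P)$-stable objects. The Mukai vector of a stable object has nonnegative square. See \cite[\S15]{Br} and \cite[Theorem 3.15]{HMS}.

\item[(D3)] The $P$-stable objects of class $v$, up to even shifts, form an open subspace $\cS_P$ of finite type in the algebraic space of simple complexes \cite{To}. For a fixed class and for $P$ close to $P_0$, all $P_0$-stable objects are $P$-stable and all $P$-semistable objects are $P_0$-semistable \cite[\S9]{Br}, \cite[\S2]{BM}.

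\item[(D4)] Let $r>0$, fix $b\ll0$, and let $P_t$ be spanned by the real and imaginary parts of $\exp((b+it)\theta)$. For $t\gg0$ and $P$ close to $P_t$, the $P$-(semi)stable objects of class $v$ are, up to even shifts, the $\theta$-(semi)stable sheaves \cite[\S14]{Br}, \cite{MYY}. For such $P$ the line $P\cap w^\perp$ is spanned by a nef class on $K$, by the positivity lemma \cite[Lemma 3.3]{BM}.
\end{itemize}

\section{Induced groups of birational transformations}\label{sec:ind}

\begin{definition}\label{def:ind}
A transformation $g\in\Bir(\tK)$ is \emph{given by} an (anti-)autoequivalence $\Phi$ if $g[\sF]=[\Phi(\sF)]\in K^s$ for all $[\sF]\in K^s$ outside a closed subset of codimension at least $2$.

A group $G\subset\Bir(X)$ is \emph{derived induced from} $A$ if there is a birational map $X\dashrightarrow\tK_v(A,\theta)$ under which every element of $G$ is given by some $\Phi$. It is \emph{induced} if this holds, for some $A$, with all $\Phi$ of the form $\sF\mapsto\varphi_*\sF\otimes\mathcal N$, where $\varphi$ is an automorphism of the variety $A$ and $\mathcal N\in\hat A$.
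\end{definition}

\subsection{Chambers}
Let $X$ be projective and let $\sigma\in\NS(X)$ be a short root. Let $\mathbb H$ be the hyperbolic space of positive lines in $(\sigma^\perp)^{1,1}\otimes\R$. The roots in $(\sigma^\perp)^{1,1}$ define \emph{walls} in $\mathbb H$, and we call \emph{$\sigma$-chambers} the components of their complement.

\begin{lemma}\label{lem:chambers}
\begin{enumerate}
\item Distinct walls of $\mathbb H$ are disjoint. Hence the $\sigma$-chambers are the vertices of a tree whose edges are the walls.
\item A group $G\subset\Bir(X)$ fixing $\sigma$ preserves a $\sigma$-chamber, namely the one containing the orthogonal projection of $\cE_X$.
\item Each $\sigma$-chamber $\cC$ lies in the boundary of a unique exceptional chamber $\cE(\cC)$ on which $\sigma$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $\bU^{\oplus3}\oplus[-2]$ all primitive classes of divisibility $2$ are congruent modulo $2$, and their squares are congruent to $-2$ modulo $8$. So two roots $\rho,\rho'\in\sigma^\perp$ are short and satisfy $(\rho,\rho')\equiv2\bmod4$. They cannot span a negative definite plane.

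(2) The projection to $(\sigma^\perp)^{1,1}\otimes\R$ is $G$-equivariant. It sends positive classes to positive classes, and it does not change the pairing with the roots in $(\sigma^\perp)^{1,1}$.

(3) It suffices to show that no root $\rho\ne\pm\sigma$ of $\NS(X)$ is orthogonal to a point of $\cC$. For such a root the plane $\langle\sigma,\rho\rangle$ is negative definite, and $(\sigma,\rho)$ is even and nonzero. This forces $\rho^2=-4$ and $(\sigma,\rho)=\pm2$. Then $\rho\pm\sigma$ is a root in $\sigma^\perp$ orthogonal to the same point, a contradiction.
\end{proof}

If $h$ is ample on $K$, then $h-\varepsilon\sigma$ is ample on $\tK$ for small $\varepsilon>0$. So the ample classes of $K$ lie in a single $\sigma$-chamber $\cC_\theta$, and $\cE_{\tK}=\cE(\cC_\theta)$. Every $g\in\Bir(\tK)$ fixing $\sigma$ preserves $\cC_\theta$.

\begin{lemma}\label{lem:transport}
Let $G\subset\Bir(X)$ fix $\sigma$. Let $\psi\colon\sigma^\perp\to w^\perp$ be a Hodge isometry such that $\psi G\psi^{-1}$ preserves $\cC_\theta$. Then there is a birational map $X\dashrightarrow\tK$ under which each $g\in G$ fixes $[E]$ and acts on $w^\perp$ as $\psi g_*\psi^{-1}$.
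\end{lemma}

\begin{proof}
Extend $\psi$ by $\sigma\mapsto[E]/2$. After changing its sign on $\sigma^\perp$, we may assume that it respects the positive cones. The chamber $\psi^{-1}\cE_{\tK}=\cE(\psi^{-1}\cC_\theta)$ is $G$-invariant, and so is $\cE_X$. Therefore the unique $u\in W_X$ with $u\cE_X=\psi^{-1}\cE_{\tK}$ commutes with $G$. Apply Theorem \ref{thm:torelli} to $\psi u$.
\end{proof}

\subsection{Wall-crossing}
The space $(w^\perp)^{1,1}\otimes\R$ has exactly one positive direction. Hence a positive plane $P$ meets it in a line $\ell(P)\in\mathbb H$. The map $\ell$ is a fibre bundle. Its fibre over a line $l$ is the space of positive lines in $l^\perp\subset\tH^{1,1}\otimes\R$, which is connected.

Suppose that $r>0$. Since $\ell$ is open, (D4) gives $\ell(P_t)\in\cC_\theta$ for $t\gg0$. As $t\to\infty$ the plane $P_t$ tends to the span of $(0,0,1)$ and $(0,\theta,0)$. Consequently
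\begin{equation}\label{eq:limit}
m(\theta):=\R\cdot(0,r\theta,\xi\cdot\theta)\in\overline{\cC_\theta}.
\end{equation}

\begin{lemma}\label{lem:wall}
If $\ell(P)$ and $\ell(P')$ lie in the same $\sigma$-chamber $\cC$, then $\cS_P$ and $\cS_{P'}$ agree outside closed subsets of dimension at most $7$.
\end{lemma}

\begin{proof}
As $\ell^{-1}(\cC)$ is connected, it is enough to compare $P_0\in\ell^{-1}(\cC)$ with a nearby plane $P$. By (D3) we have $\cS_{P_0}\subset\cS_P$, and an object $\sF\in\cS_P\setminus\cS_{P_0}$ is strictly $P_0$-semistable. Let $v_1,\dots,v_k$, with $k\ge2$, be the classes of its Jordan--H\"older factors.

The classes $v_i$ and $w$ lie in $\ell(P_0)^\perp$, which has one positive direction, and they are on the same side of its negative definite hyperplane $P_0^\perp$. Since $v_i^2\ge0$, we get $(v_i,w)>0$ and $(v_i,w)^2\ge2v_i^2$, with equality only if $v_i$ is proportional to $w$. If $(v_i,w)=1$, then $v_i^2=0$, and $2v_i-w$ is a root in $w^\perp$ orthogonal to $\ell(P_0)$. This is excluded. From $\sum(v_i,w)=4$ we conclude that $k=2$ and $(v_i,w)=2$.

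Thus either $v_1=v_2=w$, or $v_1^2=v_2^2=0$ and $(v_1,v_2)=4$. In the first case both factors are $P$-stable of the same phase by (D3), so $\sF$ is not $P$-stable. In the second case each factor moves in a family of dimension $2$, and the extensions between them form a vector space of dimension $4$. These objects depend on at most $2+2+3=7$ parameters.
\end{proof}

\begin{proposition}\label{prop:realize}
Let $g\in\Bir(\tK)$.
\begin{enumerate}
\item If $g$ is given by $\Phi$, then $g_*\sigma=\sigma$, $\det g_*=\epsilon(\Phi)$, and
\begin{equation}\label{eq:Phi}
\Phi^H(w)=w,\qquad g_*|_{w^\perp}=\epsilon(\Phi)\,\Phi^H|_{w^\perp}.
\end{equation}
\item Let $r>0$ and $g_*\sigma=\sigma$. Then some $\Phi$ satisfies \eqref{eq:Phi}. For every such $\Phi$, the map $g$ is given by the composition of $\Phi$ with an even shift and an element of $A\times\hat A$.
\end{enumerate}
\end{proposition}

\begin{proof}
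(1) The map $g$ is an isomorphism in codimension one, so it permutes the prime divisors. It sends those different from $E$ to divisors different from $E$, and hence it fixes $E$. Clearly $\Phi^H(w)=w$.

Applying $\Phi$ to a family transforms the K\"unneth component in Mukai's formula by $\epsilon(\Phi)\Phi^H$. So \eqref{eq:Phi} holds after restriction to the open set of Definition \ref{def:ind}. This restriction is injective on $\sigma^\perp$, because $E$ is the only divisor in the complement. Finally, $w^\perp$ has rank $7$ and $\det\Phi^H=1$, so $\det g_*=\epsilon(\Phi)$.

(2) Put $\epsilon=\det g_*$. The isometry $\epsilon g_*$ of $w^\perp$ extends to a Hodge isometry of $\tH$ fixing $w$. The extension has determinant $1$, and it preserves the orientation exactly when $\epsilon=1$. So $\Phi$ exists by (D1).

Let $\Phi$ satisfy \eqref{eq:Phi} and let $P=P_t$ with $t\gg0$, so that $\cS_P=M^s$. Both $\ell(P)$ and $\ell(\Phi^HP)=g_*\ell(P)$ lie in $\cC_\theta$. By (D2) and Lemma \ref{lem:wall}, an even shift of $\Phi$ restricts to an isomorphism between two open subsets of $M^s$ whose complements have dimension at most $7$. These complements are defined by stability conditions, so they are invariant under $A\times\hat A$. Hence they meet each Albanese fibre in dimension at most $3$.

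A rational map from $\tK$ to an abelian variety is constant, so $\Phi$ sends $K$ birationally to an Albanese fibre. Composing with an element of $A\times\hat A$, we obtain $g'\in\Bir(\tK)$. By (1) we have $g'_*=g_*$. Thus $g$ and $g'$ differ by an element of $N=A[2]\times\hat A[2]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:proofA}
Since $\T(\tK)\cong\T(A)$, Proposition \ref{prop:realize}(1) proves part (2) and the necessity in part (1). It also proves the necessity in part (3), because automorphisms of $A$ and elements of $\hat A$ act trivially on $\HH^0(A,\Z)\oplus\HH^4(A,\Z)\cong\bU$.

For the converses we need a normalization. Suppose that a Hodge isometry $\Lambda_\sigma\cong\tH$ sends $w$ to $(r,\xi,s)$. We can arrange that $r>0$ by composing with some of the Hodge isometries
\begin{equation}\label{eq:moves}
\exp(\xi),\qquad (x_0,x_2,x_4)\mapsto(x_4,x_2,x_0),\qquad -\mathrm{id}.
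\end{equation}
The first is needed only when $r=s=0$, and then it sends $w$ to $(0,\xi,2)$.

\emph{Sufficiency in (1).} The discriminant group of $\T(A)$ has at most $6-\operatorname{rk}\T(A)$ generators, and $\T(A)$ has signature $(2,k)$ with $k\le3$. By \cite[Theorem 1.14.4]{Ni}, its primitive embedding in $\bU^{\oplus4}$ is unique up to isometry. So a Hodge isometry $\T(X)\cong\T(A)$ extends to a Hodge isometry $\psi\colon\Lambda_\sigma\to\tH$. Normalize it so that $r>0$, and choose a $v$-generic $\theta$.

The group $G$ preserves a $\sigma$-chamber $\cC$ by Lemma \ref{lem:chambers}(2). Composing $\psi$ with reflections in roots of $(w^\perp)^{1,1}$, we may assume that $\psi(\cC)=\cC_\theta$. We conclude by Lemma \ref{lem:transport} and Proposition \ref{prop:realize}(2).

\emph{Sufficiency in (3).} Write $\Lambda_\sigma=\bU\oplus\bU^\perp$, with $\bU$ as in (ii). The lattice $\bU^\perp\cong\bU^{\oplus3}$ contains a positive $(1,1)$-class, so it is Hodge isometric to $\HH^2(A,\Z)$ for an abelian surface $A$ \cite{Sh}. Identify $\Lambda_\sigma$ with $\tH$ accordingly. Each $g\in G$ acts trivially on $\HH^0\oplus\HH^4$, and it acts on $\HH^2(A,\Z)$ by an orientation preserving Hodge isometry of determinant $1$. By \cite{Sh} it acts as $\varphi_*$ for an automorphism $\varphi$ of $A$. As $G$ fixes $\xi$, the isometries \eqref{eq:moves} commute with $G$, and we may assume that $r>0$.

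By Lemma \ref{lem:transport} and Proposition \ref{prop:realize}(2), it remains to find a $v$-generic $\theta$ such that $\cC_\theta$ is $G$-invariant. Note that $G$ need not fix any ample class. The points $m(\theta)$, for real ample classes $\theta$, form a $G$-invariant hyperplane $\mathbb H_0\subset\mathbb H$. The $\sigma$-chambers whose closure meets $\mathbb H_0$ span a $G$-invariant subtree of the tree of Lemma \ref{lem:chambers}(1). Since $G$ fixes a vertex of the tree, it fixes the nearest vertex $\cC'$ of the subtree.

If $\mathbb H_0$ is a wall, the subtree has two vertices. Both are fixed, and $\cC_\theta$ is one of them by \eqref{eq:limit}. Otherwise $\cC'\cap\mathbb H_0$ is a nonempty open subset of $\mathbb H_0$. It contains $m(\theta)$ for some $v$-generic $\theta$, and then $\cC_\theta=\cC'$ by \eqref{eq:limit}. \qed

\section{Arbitrary groups of birational transformations}\label{sec:all}

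In Section \ref{sec:code} we study the space $\bC$, and in Section \ref{sec:X0} we recall the geometry of one moduli space. We then reduce Theorem \ref{thm:B} to a computation of monodromy, which we carry out on $\HH^4$.

\subsection{Functions on Lagrangian subspaces}\label{sec:code}
A \emph{pencil} is the set of the three Lagrangians containing an isotropic plane of $\bF$. The functions $\cJ\to\FF_2$ whose sum on every pencil is zero form a space of dimension $15$. This is the case $n=3$ of the formula $(2^n+1)(2^{n-1}+1)/3$ for the universal embedding dimension of the binary symplectic dual polar space \cite{Li,BB}.

Let $q_0$ be the even form $x^2/2$ on $\bF=\bU^{\oplus3}\otimes\FF_2$. For $J\in\cJ$, define $t_J\colon\cJ\to\FF_2$ by $t_J(J')=1$ if and only if $J\cap J'=0$.

\begin{lemma}\label{lem:code}
\begin{enumerate}
\item The space $\bC$ consists of all functions whose sum on every pencil is zero.
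\item The map $\mu$ is well defined and equivariant, with image $\bM=\{y: y(\sigma)=y(\delta)\}$. If $x\in\bL$ satisfies $x^2\equiv2\bmod4$ and $\bar x\ne0$, there are Lagrangians $J_1,J_2,J_3$ containing $\bar x$ such that $\mu(c)(x)=c(J_1)+c(J_2)+c(J_3)$ for all $c\in\bC$.
\item For any symplectic basis of $\bF$, the functions $t_J$ of the eight coordinate Lagrangians form a basis of $\ker\mu$.
\item Let $\Pi$ be a plane on which $q_0$ vanishes, and let $J\supset\Pi$ be the Lagrangian with $q_0|_J\ne0$. Then $t_J=\sum_{u\in\Pi}1_{q_0+(u,\cdot)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If an even form $q$ vanishes on a plane $\Pi$, it induces an even form on $\Pi^\perp/\Pi$. So it vanishes on exactly two members of the pencil. Hence $1_q$ has sum zero on every pencil, and $\dim\bC\le15$.

(2) Choose a symplectic basis $a_1,b_1,a_2,b_2$ of $\bar x^\perp/\bar x$. Let $J_1,J_2,J_3$ be the preimages of
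\[
\langle a_1,a_2\rangle,\qquad\langle b_1,b_2\rangle,\qquad\langle a_1+b_2,\,a_2+b_1\rangle .
\]
We claim that $\sum_i1_q(J_i)=q(\bar x)+1$ for every even form $q$. This is clear if $q(\bar x)=1$. Otherwise $q$ descends to $\bar x^\perp/\bar x$. The determinant of the vectors $y=(q(a_1),q(a_2))$ and $z=(q(b_2),q(b_1))$ is the Arf invariant, so they are dependent. The form vanishes on $J_1$, $J_2$, $J_3$ exactly when $y=0$, $z=0$, $y+z=0$ respectively, and an odd number of these relations hold. This proves the claim.

The classes $x$ under consideration span $\bL/2\bL$, so $\mu$ is well defined. Equivariance is clear. The image lies in $\bM$, and it contains $\mu(1_{q_0})$, which takes the value $1$ on $\sigma$. If $q_0(u)=0$, then $q_0+(u,\cdot)$ is even, so the image also contains $(u,\cdot)$. Such vectors $u$ span $\bF$. Hence the image is the $7$-dimensional space $\bM$.

(4) The form $q_0$ is linear on any $J'\in\cJ$. The sum, evaluated at $J'$, counts the $u\in\Pi$ such that $(u,\cdot)=q_0$ on $J'$. This number is odd if and only if $\Pi\cap J'=0$ and $q_0$ vanishes on the line $J'\cap\Pi^\perp$. The vectors of $\Pi^\perp\setminus\Pi$ on which $q_0$ is nonzero are those of $J\setminus\Pi$. So the condition is equivalent to $J\cap J'=0$.

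(1) and (3). The kernel of $\mu$ consists of the sums $\sum1_{q_i}$ with an even number of terms and $\sum q_i=0$. It is therefore stable under $\Sp(\bF)$. By (4) it contains one function $t_J$, hence all of them. Each coordinate Lagrangian is transverse to exactly one coordinate Lagrangian, so the eight functions in (3) are independent. Thus $\dim\bC\ge7+8$, and equality holds throughout.
\end{proof}

Every $g\in\OO(\bL)$ fixes $\sigma+\delta$ modulo $2$, so $\lambda+g\lambda\in\bM$. Hence $\cG$ is an extension of $\OO^+(\bL)$ by $\ker\mu\cong(\Z/2\Z)^8$.

\subsection{O'Grady's original example}\label{sec:X0}
Let $(A,\theta)$ be a principally polarized abelian surface of Picard number one, let $w=(1,0,-1)$, and let $X_0=\tK$. Identify $\HH^2(X_0,\Z)$ with $\bL$ so that $\bU^{\oplus3}=\HH^2(A,\Z)$, $2\sigma=[E]$ and $\delta=\pm\nu(1,0,1)$. Put $B=A\times\hat A$, and let $\OO_\sigma$ be the stabilizer of $\sigma$ in $\OO^+(\bL)$. The following is known.

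\begin{itemize}
\item[(G1)] The map $\iota\colon B\to K$, $(a,\mathcal N)\mapsto(I_a\otimes\mathcal N)\oplus(I_{-a}\otimes\mathcal N^{-1})$, identifies the singular locus $\Sigma$ of $K$ with $B/{\pm1}$. The fibres $Q_x\subset X_0$ over the points $x\in B[2]$ are smooth quadric threefolds, and $b_4(X_0)=199$ \cite{MRS}.

\item[(G2)] Let $j\colon D\hookrightarrow X_0$ be the strict transform of the divisor of non-locally free sheaves. For the appropriate sign of $\delta$, its class is $\tau=\delta-\sigma$ \cite{Ra}.

\item[(G3)] There is a projective contraction of $X_0$, relative to the Donaldson--Uhlenbeck compactification, that restricts on $D$ to a $\mathbb P^1$-bundle $p\colon D\to S\times\hat S$. Here $S$ and $\hat S$ are the Kummer K3 surfaces of $A$ and $\hat A$. The resulting map $D\to(A/{\pm1})\times(\hat A/{\pm1})$ records the singular points of a sheaf and the Jordan--H\"older factors of its double dual \cite[Main Theorem]{Na}.

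\item[(G4)] The group $\OO_\sigma$ is generated by monodromy operators of locally trivial families of $K$, and $\OO^+(\bL)$ is generated by $\OO_\sigma$ and $r_\tau$ \cite[\S\S4--5]{MR}.
\end{itemize}

The $Q_x$ are disjoint and Lagrangian, with self-intersection $-4$. So their classes are distinct, and $N=B[2]$ permutes them simply transitively. In particular $N$ acts faithfully on $\HH^*(X_0,\Q)$. By deformation, the same holds on every manifold of $\OG$ type.

\subsection{Birational transformations and monodromy}
Let $\Mon(X)\subset\mathrm{GL}(\HH^*(X,\Q))$ be the monodromy group. We regard $N$ as a subgroup of it. The specialization argument below is that of Huybrechts \cite[\S2]{Hu}, carried out over the whole Kuranishi space.

\begin{proposition}\label{prop:sp}
For every $X$ of $\OG$ type, the kernel of $\Mon(X)\to\OO^+(\HH^2(X,\Z))$ is $N$. The preimage of $\MB(X)$ is isomorphic to $\Bir(X)$, compatibly with the actions on $\HH^2(X,\Z)$.
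\end{proposition}

\begin{proof}
A monodromy operator is induced by a diffeomorphism preserving the component of the Teichm\"uller space that contains $X$. If it is trivial on $\HH^2$, it preserves periods. By the global Torelli theorem \cite{Ve}, it then fixes the points of this component with trivial Picard group. So it is isotopic to an automorphism of a deformation of $X$ acting trivially on $\HH^2$, and it acts on cohomology as an element of $N$.

Let $\cX\to\Def$ be the Kuranishi family of $X$, with $\Def$ embedded in the period domain. We shrink $\Def$ as needed. Let $\gamma\in\Mon(X)$ lie over $\MB(X)$. It acts on the germ of $\Def$. If $X_t$ has trivial Picard group, Theorem \ref{thm:torelli} and the first paragraph give a unique isomorphism $X_t\to X_{\gamma t}$ acting as $\gamma$ on cohomology.

The effective cycles of class $\gamma$ in the products $X_t\times X_{\gamma t}$ have locally bounded volume. By Bishop's theorem, they form an analytic space proper over $\Def$. The graphs of isomorphisms form a Zariski open subset of this space, which injects into $\Def$ and whose image contains the very general point. Hence these graphs are restrictions of a bimeromorphic map $F_\gamma\colon\cX\dashrightarrow\cX$ covering $\gamma$. By uniqueness, $F_{\gamma\gamma'}=F_\gamma F_{\gamma'}$.

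We claim that $F_\gamma$ is holomorphic at a general point of $X$. Let $\pi\colon\mathcal Z\to\cX$ be a sequence of smooth blow-ups such that $\pi'=F_\gamma\pi$ is holomorphic. The fibres of $\pi$ are connected by chains of rational curves. If the claim failed, all the sets $\pi'(\pi^{-1}(x))$ with $x\in X$ would have positive dimension. They cover $X$, so $X$ would be uniruled, which is absurd.

Since $\cX$ has trivial canonical bundle, $F_\gamma$ is a local isomorphism wherever it is holomorphic. It therefore restricts to an element $f_\gamma\in\Bir(X)$. The map $\gamma\mapsto f_\gamma$ is a homomorphism, and it is the identity on $N$.

It remains to see that $f_\gamma$ acts as $\gamma$ on $\HH^2$. A limit of the graphs is a cycle of class $\gamma$ on $X\times X$. It is the sum of the graph of $f_\gamma$ and of components dominating neither factor. For a K\"ahler class $\kappa$, the difference $d=\gamma\kappa-f_{\gamma*}\kappa$ is thus a nonnegative combination of prime divisors. Now $(d,\gamma\kappa+f_{\gamma*}\kappa)=0$, and $\gamma\kappa+f_{\gamma*}\kappa\in\cE_X$. Hence $d=0$. So the Hodge isometries $\gamma$ and $f_{\gamma*}$ agree on $\HH^{1,1}(X)$. They also agree on $\HH^{2,0}(X)$, because the additional components send $\HH^2$ to divisor classes.
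\end{proof}

\subsection{The monodromy action on the fourth cohomology}
Put $\Gamma=\Mon(X_0)$. We will find $135$ classes in $\HH^4(X_0,\Q)$ on which $\Gamma$ acts by signed permutations.

Blowing up the singular loci in a locally trivial family of $K$ gives a smooth family of $X_0$. Its monodromy permutes the classes $[Q_x]$ according to a homeomorphism of $\Sigma$, which is also compatible with the restriction $\HH^2(K,\Q)\to\HH^2(\Sigma,\Q)$. By (G4) and Proposition \ref{prop:sp}, the same is true of every element of $\Gamma$ fixing $\sigma$. Hence the subgroup $\Gamma_0\subset\Gamma$ fixing both $\sigma$ and $[Q_0]$ maps isomorphically onto $\OO_\sigma$.

Every nonzero vector of $\bF$ is the class of a vector of square $-2$ in $\sigma^\perp$. The reflections in these vectors give all transvections of $\bF$. So $\Gamma_0$ surjects onto $\Sp(\bF)$ and is transitive on $\cJ$.

Call a nontrivial character of $N=A[2]\times\hat A[2]$ \emph{special} if it is trivial on one of the two factors. There are $30$ special characters.

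\begin{lemma}\label{lem:char}
There is a $\Gamma_0$-equivariant injection $J\mapsto\chi_J$ of $\cJ$ into the character group of $N$, which sends the Lagrangians with $q_0|_J=0$ onto the special characters.
\end{lemma}

\begin{proof}
The family of sheaves $I_a\otimes\mathcal N$ has Chern character $(1-[\Delta])\exp c_1(\mathcal P)$, where $\Delta$ is the diagonal and $\mathcal P$ is the Poincar\'e bundle. For $x=(k,\xi,k)\in w^\perp$, Mukai's formula gives $\iota^*\nu(x)=2\omega_x$ with
\[
\omega_x=\pm\xi\pm\hat\xi\pm k\,c_1(\mathcal P)\in\HH^2(B,\Z).
\]
Here $\hat\xi\in\HH^2(\hat A,\Z)$ corresponds to $\xi$ by Poincar\'e duality, and the signs will not matter. The formula holds for algebraic $x$ by Section \ref{sec:moduli}. It follows for all $x$: both sides are constant when $(A,\theta)$ varies with $\theta$ remaining $v$-generic, and the classes that become algebraic along the way span $w^\perp\otimes\Q$.

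We view $\omega_x$ as an alternating form on $\HH_1(B,\Z)$. The homeomorphism of $\Sigma$ attached to $h\in\Gamma_0$ fixes $0$. It lifts to an odd homeomorphism of $B$, since the translations form a characteristic subgroup of the fundamental group $\HH_1(B,\Z)\rtimes\{\pm1\}$ of the smooth locus of $\Sigma$. Let $\phi$ be its action on $\HH_1(B,\Z)$. Being odd, the lift acts on $B[2]=\HH_1(B,\FF_2)$ as $\phi$ modulo $2$. Therefore
\begin{equation}\label{eq:equiv}
hnh^{-1}=\phi(n)\quad(n\in N),\qquad \omega_{hx}(\phi y,\phi y')=\omega_x(y,y').
\end{equation}

Now reduce modulo $2$. Write $N=V\oplus V^*$ with $V=A[2]$, so that $\HH^2(A,\FF_2)=\bigwedge^2V^*$. For $y\in N$ let
\[
I_y=\{x\in\sigma^\perp\otimes\FF_2\ :\ \omega_x(y,\cdot)=0\}.
\]
If $0\ne y\in V$, then $I_y=\bigwedge^2(y^\perp)$. If $0\ne y\in V^*$, then $I_y=y\wedge V^*$. These are the $30$ maximal subspaces of $\bigwedge^2V^*$ on which the Klein form $q_0$ vanishes. In each case the common kernel of the forms $\omega_x$, for $x\in I_y$, is $\{0,y\}$.

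Let $Y\subset N$ be the union of the $\Gamma_0$-orbits of these $30$ elements. By \eqref{eq:equiv}, for every $y\in Y$ the space $I_y$ has dimension $3$, the form $x^2/2$ vanishes on it, and it determines $y$. Such subspaces correspond bijectively to Lagrangians under the projection $\sigma^\perp\otimes\FF_2\to\bF$, whose kernel is spanned by $\delta$. We obtain an equivariant injection $Y\to\cJ$, which is bijective by transitivity.

Finally, $\Gamma_0$ fixes $\delta$ modulo $2$. So $y\mapsto(-1)^{\omega_\delta(y,\cdot)}$ identifies $N$ equivariantly with its character group. It sends the nonzero elements of $V$ and $V^*$ to the special characters.
\end{proof}

Let $V_J\subset\HH^4(X_0,\Q)$ be the eigenspace of $N$ with character $\chi_J$.

\begin{lemma}\label{lem:R}
Each $V_J$ is a line. There is an element $R\in\Gamma$ acting as $r_\tau$ on $\HH^2$ and as $(-1)^{1_{q_0}(J)}$ on $V_J$.
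\end{lemma}

\begin{proof}
We use the Atiyah flop in families. Let $\cX$ be a one-parameter deformation of $X_0$ whose Kodaira--Spencer class, viewed in $\HH^1(\Omega^1_{X_0})$, has nonzero degree on the fibres of $p$. On such a fibre the normal bundle of $D$ in $\cX$ is a nonsplit extension of $\mathcal O$ by $\mathcal O(-2)$, so it is $\mathcal O(-1)^{\oplus2}$. The blow-up of $\cX$ along $D$ has exceptional divisor $D\times_{S\times\hat S}D$, which meets the strict transform of $X_0$ in the diagonal. Contracting the other ruling gives a second smooth family with central fibre $X_0$.

The two families agree away from the origin. The resulting monodromy operator is the class of the limit of the diagonals, which is $\Delta_{X_0}+D\times_{S\times\hat S}D$. That is,
\[
R(a)=a+j_*p^*p_*j^*a .
\]
Since $p_*j^*j_*p^*=-2$, the operator $R$ is an involution, and $j_*p^*$ identifies $\HH^{k-2}(S\times\hat S,\Q)$ with its $(-1)$-eigenspace in degree $k$. In particular $R=r_\tau$ on $\HH^2$.

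The group $N$ preserves $D$, and it acts on $S\times\hat S$ by translations. So $R$ commutes with $N$. As a representation of $A[2]$, the space $\HH^2(S,\Q)$ is the sum of a trivial representation and of the regular one, spanned by the sixteen exceptional curves. The same holds for $\hat S$. Thus the nontrivial characters in the $(-1)$-eigenspace of $R$ on $\HH^4$ are exactly the special ones.

By Lemma \ref{lem:char} the spaces $V_J$ all have the same dimension, which we now know to be positive. It equals $1$, because $2\cdot135>199$. The description of $R$ follows.
\end{proof}

\begin{lemma}\label{lem:basis}
There are generators $\varepsilon_J\in V_J$ such that $h\varepsilon_J=\varepsilon_{hJ}$ for all $h\in\Gamma_0$.
\end{lemma}

\begin{proof}
The linear form $\beta(a)=\int_{Q_0}a\cup\sigma$ on $\HH^4(X_0,\Q)$ is $\Gamma_0$-invariant. It suffices to show that it is nonzero on $\bigoplus_JV_J$. It is then nonzero on each $V_J$ by transitivity, and we can define $\varepsilon_J$ by $\beta(\varepsilon_J)=1$.

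Let $Z_x\subset S$ and $\hat Z_y\subset\hat S$ be the exceptional curves, and put $a_x=j_*p^*[Z_x\times\hat S]$ for $x\in A[2]$. Then $a_0-a_x\in\bigoplus_JV_J$.

The class $\tau|_{Q_0}=-\sigma|_{Q_0}$ is ample, whereas $\tau$ has degree $-2$ on the fibres of $p$. So $p$ is finite on $Q_0\cap D$, and by (G3) it maps this set into $Z_0\times\hat Z_0$. Consequently $Q_0\cap D$ is a nonempty divisor in $Q_0$, and $p_*[Q_0\cap D]=k[Z_0\times\hat Z_0]$ with $k>0$.

Let $\kappa$ be the pullback of an ample class under the contraction in (G3). Then $\kappa|_D=p^*\bar\kappa$ with $\bar\kappa$ ample, and
\[
\int_{Q_0}a_x\cup\kappa=k\,(Z_x\cdot Z_0)\,(\bar\kappa\cdot\hat Z_0).
\]
This is nonzero only for $x=0$. So for $x\ne0$ the class $a_0-a_x$ restricts nontrivially to the line $\HH^4(Q_0,\Q)$. As $\sigma|_{Q_0}\ne0$, we get $\beta(a_0-a_x)\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:proofB}
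By (G4), the group $\Gamma$ is generated by $N$, $\Gamma_0$ and $R$. By Lemmas \ref{lem:R} and \ref{lem:basis}, an element $\gamma\in\Gamma$ acting as $g$ on $\bL$ satisfies
\[
\gamma\,\varepsilon_J=(-1)^{c(gJ)}\varepsilon_{gJ}
\]
for some function $c\colon\cJ\to\FF_2$. The map $\Theta\colon\gamma\mapsto(c,g)$ is a homomorphism $\Gamma\to\FF_2^{\cJ}\rtimes\OO^+(\bL)$. It is injective, because the special characters separate the elements of $N$.

We have $\Theta(\Gamma_0)=\{0\}\times\OO_\sigma\subset\cG$ and $\Theta(R)=(1_{q_0},r_\tau)$. The reflection $r_\tau$ exchanges $\sigma$ and $\delta$. So $\lambda+r_\tau\lambda$ and $\mu(1_{q_0})$ both send $u+a\sigma+b\delta$, with $u\in\bU^{\oplus3}$, to $a+b$. Hence $\Theta(R)\in\cG$. Let $\cG'\subset\cG$ be the subgroup generated by $\Theta(\Gamma_0)$ and $\Theta(R)$. It surjects onto $\OO^+(\bL)$, and we claim that it contains $\ker\mu$.

For $u\in\Z e_1\oplus\Z e_2$ consider the Eichler transvection
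\[
h_u(x)=x+(x,u)\delta-(x,\delta)u+(x,u)u .
\]
It belongs to $\OO_\sigma$, and it sends $\tau$ to $\tau+2u$ and $q_0$ to $q_0+(u,\cdot)$. Thus $\cG'$ contains
\[
R_u=(1_{q_0+(u,\cdot)},\,r_{\tau+2u}).
\]
The reflection $r_{\tau+2u}$ is trivial on $\bF$. It fixes $e_1$ and $e_2$, and it sends $\sigma$ to $\delta+2u$ and $\delta$ to $\sigma-2u$. Together with Lemma \ref{lem:code}(4), applied to $\Pi=\langle\bar e_1,\bar e_2\rangle$, this gives
\[
R_0\,R_{e_2}\,R_{e_1+e_2}\,R_{e_1}=(t_J,g)\qquad\text{with } g\sigma=\sigma .
\]
Since $(0,g)\in\cG'$, we get $(t_J,1)\in\cG'$. Conjugating by $\Theta(\Gamma_0)$ we obtain all the functions $t_J$, and the claim follows from Lemma \ref{lem:code}(3).

So $\cG=\cG'\subset\Theta(\Gamma)$. Both $\cG$ and $\Theta(\Gamma)$ are extensions of $\OO^+(\bL)$ by groups of order $2^8$, and therefore they are equal.

Finally let $X$ be any marked manifold of $\OG$ type. By Theorem \ref{thm:torelli}, its marking or the opposite one is obtained from that of $X_0$ by parallel transport. Hence $\Mon(X)\cong\cG$ over $\OO^+(\bL)$. The statements on $\Bir(X)$ and $\Aut(X)$ follow from Proposition \ref{prop:sp} and Theorem \ref{thm:torelli}. \qed

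\section{Applications}\label{sec:app}

By Theorem \ref{thm:B}, a subgroup $\bar G\subset\MB(X)$ lifts if and only if the cocycle $g\mapsto\lambda+g\lambda$ on $\bar G$ is the image under $\mu$ of a cocycle with values in $\bC$. We now apply this criterion.

\subsection{Proof of Theorem \ref{thm:C}(1)}
If $\bar G$ fixes a short root, choose a marking that sends this root to $\sigma$. Then $g\mapsto(0,g)$ is a lifting. Groups of odd prime order lift because $N$ is a $2$-group.

Let $g$ be an involution. The element $\lambda+g\lambda\in\bM$ is $g$-invariant, and we need an invariant preimage of it in $\bC$. We show that $\bC^g\to\bM^g$ is onto. This is clear if $g$ is trivial on $\bF$. The group $\Sp_6(\FF_2)$ has four classes of involutions \cite{ATLAS}. In a suitable symplectic basis $a_i,b_i$, they are represented by the exchange $a_i\leftrightarrow b_i$ for $i\le k$, where $k=1,2,3$, and by the exchange $(a_1,b_1)\leftrightarrow(a_2,b_2)$.

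In the first three cases $g$ permutes the eight coordinate Lagrangians freely. By Lemma \ref{lem:code}(3), $\ker\mu$ is then a free $\FF_2[\langle g\rangle]$-module, so $\HH^1(\langle g\rangle,\ker\mu)=0$.

In the last case $\bM^g$ is spanned by the linear forms $x\mapsto q(\bar x)+x^2/2$, where $q$ is an invariant quadratic form with the given polar form. The Arf invariant of such a $q$ is that of its restriction to $\langle a_3,b_3\rangle$. The unique form of Arf invariant $1$ on a plane is the sum of the three others. So $q$ is either even or a sum of three invariant even forms. In both cases we obtain an invariant preimage. \qed

\subsection{Proof of Theorem \ref{thm:C}(2)}
Consider the following vectors of $\bL$:
\begin{gather*}
\zeta=2e_1+2f_1+\sigma+\delta,\qquad z=2e_1+2f_1+4e_2+4f_2+\sigma+3\delta,\\
\alpha_1=f_1+\sigma,\qquad\alpha_2=e_1-f_1,\qquad\alpha_3=f_1+e_2+\delta,\qquad\alpha_4=f_2-e_2 .
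\end{gather*}
The $\alpha_i$ are the simple roots of a negative definite lattice $\mathbf A_4$. We have $\zeta^2=4$ and $z^2=20$, and $\zeta$ has divisibility $2$. The lattices $\Z\zeta$, $\Z z$, $\mathbf A_4$ and $\langle e_3,f_3\rangle$ are mutually orthogonal. Let
\[
\bar G=\langle g_0\rangle\times\mathfrak S_5,\qquad g_0=-r_\zeta,
\]
where $\mathfrak S_5$ is the Weyl group of $\mathbf A_4$.

The lattice $T=\langle z+f_3,\ e_3+f_3\rangle$ is positive definite of determinant $39$, hence primitive. By the surjectivity of the period map there is a marked manifold $X$ with $\T(X)=T$. It is projective, since $\zeta\in\NS(X)$. The class $\sigma+2(e_1+f_1-e_2+e_3-f_3)$ is a short root orthogonal to $T$, and $T$ is the transcendental lattice of an abelian surface \cite{SM}. By Theorem \ref{thm:A}(1) applied to the trivial group, we may assume that $X=\tK_v(A,\theta)$.

We check that no root $\rho\in\NS(X)$ is orthogonal to $\zeta$. The lattice $\NS(X)\cap\zeta^\perp$ is spanned over $\Q$ by $\mathbf A_4$ and by the primitive vector $y=z+20(f_3-e_3)$, of square $-780$. As $\mathbf A_4$ has determinant $5$, we would have $5\rho=a+ky$ with $a\in\mathbf A_4$ and $k\in\Z$. From $(5\rho)^2\ge-100$ we get $k=0$. Then $a$ pairs evenly with $\mathbf A_4$, so $a\in2\mathbf A_4$ and $8$ divides $\rho^2$. This is false.

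After changing the marking by an element of $\pm W_X$, we may thus assume that $\zeta\in\cE_X$. The group $\bar G$ fixes $\zeta$ and acts on $T$ by $\pm1$. So $\bar G\subset\MB(X)$ by Theorem \ref{thm:torelli}.

Suppose that $\bar G$ lifts, and let $(c,g_0)$ be the lift of $g_0$. It commutes with the lifts of the elements of $\mathfrak S_5$. Since $g_0$ is trivial on $\bF$, this means that $c$ is $\mathfrak S_5$-invariant.

The group $\mathfrak S_5$ fixes $\bar e_3$, and $\bar e_3^\perp/\bar e_3\cong\mathbf A_4\otimes\FF_2$ is the space of even subsets of $\{1,\dots,5\}$. The $15$ Lagrangians of this space are spanned by two disjoint pairs, and $\mathfrak S_5$ permutes them transitively. So $c$ is constant on the Lagrangians containing $\bar e_3$. These include a pencil, and hence the constant is $0$. Lemma \ref{lem:code}(2) now gives $\mu(c)(e_3+\sigma)=0$.

On the other hand $g_0\sigma=-\sigma-\zeta$, so
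\[
\mu(c)(e_3+\sigma)=(\lambda+g_0\lambda)(e_3+\sigma)=(e_3+\sigma,\zeta)/2=1\quad\text{in }\FF_2 .
\]
This contradiction shows that $\bar G$ does not lift. \qed

\end{document}
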